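\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{palatino}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\op}{o_{\p}}
\newcommand{\Op}{O_{\p}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\entropy}{\mathrm{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[A short proof of the mixing trichotomy on directed SBM]
{A short proof of the mixing trichotomy\\ on directed stochastic block models}
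\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Passuello and Quattropani showed that the random walk on a directed
stochastic block model has three possible mixing profiles, according to the
size of the rewiring probability $\alpha$. We give a short proof of their
theorem whose only external input is Bennett's inequality. All three profiles
follow from one statement: past the entropic time, the law of the walk stays
close in total variation to that of an explicit mean-field chain. Mixing inside
the communities comes from an operator norm bound, and the flow between them is
controlled by a telescoping sum and three second moments. The proof covers the
whole range of $\alpha$, and it applies unchanged to average degrees as large
as $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Mixing trichotomy: cutoff against a bottleneck}
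A sequence of Markov chains has a \emph{cutoff} when its distance to
equilibrium falls from $1$ to $0$ in a time that is negligible next to the
mixing time. Suppose that a few such chains are joined by transitions of rate
$\alpha$. If these transitions are frequent, the cutoff should survive. If they
are rare, the last stage of mixing consists in waiting for them, and the decay
should be exponential. When the two timescales are comparable, both effects
should be visible. A result of this form is called a \emph{mixing trichotomy};
see \cite{AGHH,CQ} for examples on dynamic graphs.

\subsection{Random walks on random graphs with communities}
Cutoff at the entropic time was proved for sparse random digraphs by Bordenave,
Caputo and Salez \cite{BCS1,BCS2}, and for Chung--Lu digraphs with logarithmic
degrees by Bianchi and Passuello \cite{BP}. For configuration models with
communities, the threshold at which cutoff disappears was found by Ben-Hamou
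\cite{BH} and by Hermon, \v{S}arkovi\'c and Sousi \cite{HSS}. Bianchi,
Passuello and Quattropani \cite{BPQ} then determined the limiting profile in all
three regimes for a directed block model. Their result is
Theorem~\ref{thm:main} below.

The proof in \cite{BPQ}, which is the only one we know of, uses a different
method in each of three ranges of $\alpha$. For large $\alpha$ it adapts the
entropic method, with its tree exploration and its nice paths. For intermediate
$\alpha$ it estimates high moments by means of annealed walks. For small
$\alpha$ it combines quasi-stationary distributions, hitting time estimates and
an iterated coupling. It also relies on the cutoff theorem of \cite{BP} and on
the description of the stationary distribution due to Cooper and Frieze
\cite{CF}.

The proof given here needs none of these tools, and it has two steps. The first
shows that the transition matrix is within $d^{-1/2+o(1)}$ of a mean-field
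kernel in operator norm, where $d$ is the average degree. Since $d$ diverges,
this already gives the sharp time of mixing inside the communities. The
observation that an $\ell^2$ bound is sharp for nearly Ramanujan graphs of
diverging degree is not new: see Lubetzky and Peres \cite{LP}, and especially
Hermon \cite[Section~2]{H}. Norm bounds for random adjacency matrices are also
classical \cite{FKS,FO,LR}. We can afford to lose a factor $\log d$ in them, and
this allows a short complete proof through a version of a lemma of Bilu and
Linial \cite[Lemma~3.3]{BL}. For larger degrees, norm bounds have been applied
to PageRank on a block model in \cite{AKL}, and to the eigenvalues of the walk
on a Chung--Lu digraph in \cite{HP}.

The first step does not determine the mass of each community, because $\alpha$
may be almost as small as $1/(nd)$, far below the error in the norm bound. The
second step, which is our main contribution, shows that after a short transient
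the error in the flow between communities is $o(\alpha)$ per unit of time. From
\cite{BPQ} we keep the comparison with a chain on the $m$ communities, and the
use of the equilibria of the graphs before rewiring. Projecting onto local
equilibria is an old device for nearly decomposable chains \cite{SA}.

\section{Model and results}\label{sec:model}
Sections~\ref{suse:model} and~\ref{suse:prel} fix the notation. The results are
stated in Section~\ref{suse:results} and discussed in
Section~\ref{suse:comments}, and Section~\ref{suse:organization} outlines the
proof.

\subsection{The graph model}\label{suse:model}
The \emph{directed block model} $\mathrm{DBM}(n,m,p,\alpha)$ of \cite{BPQ} is a
random digraph $G$ on $V=V_1\sqcup\dots\sqcup V_m$, where the vertices of each
\emph{community} $V_i$ carry the labels $1,\dots,n$. It is built in two rounds.
\begin{enumerate}
\item Each ordered pair of distinct vertices in the same community is joined by
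an edge with probability $p$, independently. Call $G_i$ the resulting digraph
on $V_i$, and $G_0$ the union of $G_1,\dots,G_m$.
\item Each edge of $G_0$ is \emph{rewired} with probability $\alpha$,
independently: its head is moved to the vertex with the same label in one of
the other $m-1$ communities, chosen uniformly.
\end{enumerate}
Write $d\coloneqq np=\lambda\log n$. The parameters may depend on $n$, limits
are taken as $n\to\infty$, and we assume
\begin{equation}\label{eq:assumptions}
2\le m=O(1),\qquad \liminf\lambda>1,\qquad \lambda=n^{o(1)},\qquad
0\le\alpha\le\tfrac12 .
\end{equation}
The setting of \cite{BPQ} is the case $\lambda\asymp1$. We use $\p$ and $\E$ for
the randomness of the graph, and \emph{w.h.p.}\ means with probability
$1-o(1)$. Inequalities are asserted for $n$ large enough.

Let $c(x)$ be the index of the community of $x$, and let $D_x^+$ and $D_x^-$ be
its out- and in-degree in $G$. Rewiring does not change $D_x^+$. The transition
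matrices of the simple random walks on $G$ and $G_0$ are $P$ and $P_0$. A vertex
with no out-edge is made absorbing; w.h.p.\ there is none. We denote by $\nu$
the uniform distribution on $V$ and by $\pi$ the stationary distribution of
$P$, with the convention $\pi=\nu$ if there are several.

\subsection{Preliminaries}\label{suse:prel}
The \emph{entropic time} is
\[
\tent\coloneqq\frac{\log n}{\entropy},\qquad
\entropy\coloneqq\E[\log(D_x^+\vee1)] .
\]
Let $Q$ be the $m\times m$ stochastic matrix with diagonal entries $1-\alpha$
and off-diagonal entries $\frac{\alpha}{m-1}$. Then
\begin{equation}\label{eq:Q}
Q^t(i,j)=\tfrac1m+\big(\one_{\{i=j\}}-\tfrac1m\big)\theta^t,\qquad
\theta\coloneqq1-\tfrac{m}{m-1}\alpha\in[0,1-\alpha].
\end{equation}
The \emph{mean-field kernel} on $V$ is
\[
M(x,y)\coloneqq\tfrac1n\,Q(c(x),c(y)).
\]
For $t\ge1$ we have $M^t(x,y)=\frac1nQ^t(c(x),c(y))$, and therefore
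\begin{equation}\label{eq:M-profile}
\tv{M^t(x,\cdot)-\nu}=\tfrac{m-1}{m}\,\theta^t .
\end{equation}

Measures are row vectors and functions are column vectors. The norms
$\|\cdot\|_q$ refer to the counting measure on $V$, and $\|\cdot\|$ is the
operator norm on $\ell^2(V)$. For a matrix $B$ we put
$B(S,T)=\sum_{x\in S,\,y\in T}B(x,y)$. The rows of $M$ are probability vectors
with entries at most $1/n$, so
\begin{equation}\label{eq:M-rows}
\|M(x,\cdot)\|_2\le n^{-1/2},\qquad x\in V.
\end{equation}

Finally, we recall Bennett's inequality \cite[Theorem~2.9]{BLM}. Let $Z$ be a
finite sum of independent centered variables, each at most $b$ in absolute
value, and suppose that $\operatorname{Var}Z\le v$. With
$\psi(z)=(1+z)\log(1+z)-z\ge\frac z2\log(1+z)$, one has, for all $u>0$,
\begin{equation}\label{eq:bennett}
\p(|Z|\ge u)\le2\exp\Big(-\frac{v}{b^2}\,\psi\Big(\frac{bu}{v}\Big)\Big)
\le2\Big(1+\frac{bu}{v}\Big)^{-u/(2b)} .
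\end{equation}

\subsection{Main results}\label{suse:results}
Let $\cD_x(t)\coloneqq\tv{P^{\lfloor t\rfloor}(x,\cdot)-\pi}$. For
$\lambda\asymp1$, the next statement is \cite[Theorem~2]{BPQ}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assumptions} and fix $\beta>0$.
\begin{itemize}
\item \textbf{Subcritical case.} If $\alpha^{-1}\ll\tent$ and $\beta\ne1$, then
\begin{equation}\label{eq:sub}
\max_{x\in V}\big|\cD_x(\beta\tent)-\one_{\{\beta<1\}}\big|=\op(1).
\end{equation}
\item \textbf{Critical case.} If $\alpha^{-1}\sim C\tent$ with $C>0$ constant,
and $\beta\ne1$, then
\begin{equation}\label{eq:crit}
\max_{x\in V}\Big|\cD_x(\beta\tent)-\one_{\{\beta<1\}}
-\tfrac{m-1}{m}\,\e^{-\frac\beta C\frac m{m-1}}\one_{\{\beta>1\}}\Big|=\op(1).
\end{equation}
\item \textbf{Supercritical case.} If $\tent\ll\alpha^{-1}\ll\lambda n\log n$,
then for $\beta\neq1$
\begin{equation}\label{eq:sup-local}
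\max_{x\in V}\Big|\cD_x(\beta\tent)-\one_{\{\beta<1\}}
-\tfrac{m-1}{m}\one_{\{\beta>1\}}\Big|=\op(1),
\end{equation}
and for every $\beta>0$
\begin{equation}\label{eq:sup-global}
\max_{x\in V}\Big|\cD_x(\beta\alpha^{-1})
-\tfrac{m-1}{m}\,\e^{-\frac{\beta m}{m-1}}\Big|=\op(1).
\end{equation}
\end{itemize}
\end{theorem}

In each of the three cases $\alpha nd\to\infty$, which says that the expected
number of rewired edges diverges. This is the only condition on $\alpha$ that
we add to \eqref{eq:assumptions}. Theorem~\ref{thm:main} follows from
\eqref{eq:M-profile}, a counting bound, and the following approximation.

\begin{theorem}\label{thm:mean-field}
Assume \eqref{eq:assumptions} and $\alpha nd\to\infty$. For every fixed
$\eps>0$,
\begin{equation}\label{eq:mean-field}
\sup_{t\ge(1+\eps)\tent}\ \max_{x\in V}\tv{P^t(x,\cdot)-M^t(x,\cdot)}=\op(1).
\end{equation}
Moreover, $P$ has w.h.p.\ a unique stationary distribution, and
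$\tv{\pi-\nu}=\op(1)$.
\end{theorem}

\subsection{Some comments on the results}\label{suse:comments}
\subsubsection*{Larger degrees}
The extension from $\lambda\asymp1$ to $\lambda=n^{o(1)}$ was anticipated in
\cite[Section~2.4]{BPQ}. It requires no additional argument here.

\subsubsection*{Limits of the method}
Our estimates lose a factor $d^{o(1)}$ at each step of the walk. They therefore
give neither the cutoff window found in \cite{BP} nor results for bounded
degrees. We also do not derive the exponential law of the first jump time, an
intermediate result of \cite{BPQ} that this proof does not need.

\subsection{Organization of the proof}\label{suse:organization}
Section~\ref{sec:norm} bounds $\|P-M\|$. Section~\ref{sec:jumps} shows that the
masses of the communities evolve according to $Q$. Section~\ref{sec:proof}
combines these two facts. The three cases of Theorem~\ref{thm:main} are
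separated only in the last lines, where $\theta^t$ is evaluated.

\section{Approximation of the transition matrix}\label{sec:norm}
This section assumes only \eqref{eq:assumptions}. In particular $\alpha=0$ is
allowed, so the results apply to $G_0$ as well as to $G$.

\begin{proposition}\label{prop:norm}
There is a constant $K$ such that, w.h.p.,
\[
\|P-M\|\le\rho\coloneqq\frac{K\log d}{\sqrt d}.
\]
\end{proposition}

Let $A$ be the adjacency matrix of $G$, and let $B\coloneqq A-\E A$. We bound
$B$ first on indicator functions and then on all vectors. The graph is generated
by independent trials, one for each vertex $x$ and each label other than that of
$x$. A trial creates at most one edge, which points into $V_j$ with probability
$pQ(c(x),j)$. Hence each $A(S,T)$ is a sum of independent Bernoulli variables,
with mean and variance at most $p|S||T|$.

\subsection{Degrees and edge counts}

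\begin{lemma}\label{lemma:degrees}
There is a constant $\kappa>0$ such that, w.h.p., $\kappa d\le D_x^+\le3d$ and
$D_x^-\le3d$ for all $x\in V$. Moreover,
\begin{equation}\label{eq:tent}
\tent\sim\frac{\log n}{\log d},\qquad\text{so that}\qquad
1\ll\tent\ll\log n\le d.
\end{equation}
\end{lemma}

\begin{proof}
Each degree is a sum of independent Bernoulli variables with mean
$(n-1)p\le d$. By \eqref{eq:bennett}, it exceeds $3d$ with probability at most
$2\cdot3^{-d}=o(1/n)$. For $\kappa\in(0,1)$, Markov's inequality gives
\[
\p(D_x^+\le\kappa d)\le\kappa^{-\kappa d}\,\E\big[\kappa^{D_x^+}\big]
\le\e^{1-d(1-\kappa+\kappa\log\kappa)} .
\]
Since $\liminf\lambda>1$, this is $o(1/n)$ for a small constant $\kappa$. A
union bound proves the first claim. That claim and Jensen's inequality yield
$(1-o(1))\log(\kappa d)\le\entropy\le\log(1+d)$, whence \eqref{eq:tent}.
\end{proof}

\begin{lemma}\label{lemma:sets}
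W.h.p., for all $S,T\subseteq V$,
\begin{equation}\label{eq:sets}
|B(S,T)|\le3m\,\min\Big\{d|S|,\ d|T|,\ \sqrt{d|S||T|}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
On the event of Lemma~\ref{lemma:degrees}, both $A(S,T)$ and its mean lie
between $0$ and $3d(|S|\wedge|T|)$. This gives the first two bounds. For the
third, take $S,T$ nonempty and put $k=|S|\vee|T|$, $w=\sqrt{d|S||T|}$ and
$N=mn$. If $w<k$, then $d(|S|\wedge|T|)=w^2/k<w$, and the third bound follows
from the first two. If $w\ge k$, we apply \eqref{eq:bennett} with $b=1$ and
$v=w^2/n$:
\[
\p\big(|B(S,T)|\ge3mw\big)\le2\Big(1+\frac{3N}{w}\Big)^{-3w}
\le2\Big(1+\frac{3N}{k}\Big)^{-3k}\le2\Big(\frac{k}{\e N}\Big)^{3k}.
\]
Here we used $m\ge2$ and the fact that $w\mapsto(1+3N/w)^w$ is increasing. There
are at most $(\e N/k)^{2k}$ pairs of sets of size at most $k$. Summing over the
pairs with $w\ge k$ therefore gives a probability of at most
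$2\sum_{k=1}^N(k/(\e N))^k\le\frac2N\sum_{k\ge1}k\e^{-k}=o(1)$.
\end{proof}

\subsection{From sets to vectors}
The next lemma is deterministic. It is a version of \cite[Lemma~3.3]{BL}, and we
prove it by integrating over level sets.

\begin{lemma}\label{lemma:vectors}
If \eqref{eq:sets} holds for all $S,T$, then $\|B\|\le3m\sqrt d\,(2+\log d)$.
\end{lemma}

\begin{proof}
Let $g,h\ge0$ be unit vectors, and put $S_r=\{g>r\}$ and $T_s=\{h>s\}$. Then
\[
\langle g,Bh\rangle=\int_0^\infty\!\!\int_0^\infty B(S_r,T_s)\,
\mathrm dr\,\mathrm ds,\qquad
\int_0^\infty r|S_r|\,\mathrm dr=\int_0^\infty s|T_s|\,\mathrm ds=\frac12 .
\]
On the region $s\le r/\sqrt d$ we use the bound $3md|S_r|$, whose integral is
$3m\sqrt d/2$. The region $r\le s/\sqrt d$ is symmetric. On the remaining
region, $d^{-1/2}<s/r<d^{1/2}$, we use
\[
|B(S_r,T_s)|\le3m\sqrt{d|S_r||T_s|}
\le\frac{3m\sqrt d}{2}\Big(\frac rs|S_r|+\frac sr|T_s|\Big).
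\]
Since $\int_{r/\sqrt d}^{r\sqrt d}\mathrm ds/s=\log d$, each of the two terms in
parentheses integrates to $\frac12\log d$. Thus
$|\langle g,Bh\rangle|\le3m\sqrt d\,(1+\frac12\log d)$. For signed unit vectors,
split $g$ and $h$ into positive and negative parts. This costs a factor $2$,
because $\|g^+\|_2+\|g^-\|_2\le\sqrt2$, and likewise for $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
The matrix $dM-\E A$ has entry $pQ(c(x),c(y))$ if $x$ and $y$ share a label, and
$0$ otherwise, so its norm is $p\le1$. Let $D=\operatorname{diag}(D_x^+)$ and
$W=D^{-1}(A-dM)$. By the three lemmas, w.h.p.,
\[
\|W\|\le\frac{\|B\|+1}{\kappa d}=O\Big(\frac{\log d}{\sqrt d}\Big).
\]
As $P=D^{-1}A$ and $(W\one)(x)=1-d/D_x^+$, we have
$P-M=W-\operatorname{diag}(W\one)M$. By \eqref{eq:M-rows}, the Hilbert--Schmidt
norm of $\operatorname{diag}(W\one)M$ is at most
$n^{-1/2}\|W\one\|_2\le\sqrt m\,\|W\|$. Hence
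$\|P-M\|\le(1+\sqrt m)\|W\|$.
\end{proof}

\begin{corollary}\label{coro:l2}
Suppose that $\|P-M\|\le\rho\le\frac12$. Then
$\|P^t(x,\cdot)\|_2\le2n^{-1/2}+\rho^t$ for all $x$ and $t$, and every
stationary distribution of $P$ has $\ell^2$-norm at most $2n^{-1/2}$.
\end{corollary}

\begin{proof}
By \eqref{eq:M-rows}, every probability vector $\mu$ satisfies
$\|\mu P\|_2\le n^{-1/2}+\rho\|\mu\|_2$. Iterate this for the first claim, and
take $\mu$ stationary for the second.
\end{proof}

\section{Jumps across communities}\label{sec:jumps}
From now on we also assume $\alpha nd\to\infty$.

\begin{proposition}\label{prop:masses}
We have
\[
\sup_{t\ge\tent}\ \max_{j\le m}\ \max_{x\in V}
\big|P^t(x,V_j)-Q^t(c(x),j)\big|=\op(1).
\]
\end{proposition}

Since $m$ is bounded, we may fix $j$. The error made in one step is the function
\[
f(x)\coloneqq P(x,V_j)-Q(c(x),j),\qquad x\in V.
\]
Put $L\coloneqq\lceil3\tent\rceil$. The proposition rests on two lemmas, which
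control this error before and after time $L$.

\begin{lemma}\label{lemma:short}
Both $\theta^{\tent-1}\|f\|_\infty$ and $(L\wedge\alpha^{-1})\|Pf\|_\infty$ are
$\op(1)$.
\end{lemma}

\begin{lemma}\label{lemma:long}
We have $\|P^Lf\|_\infty=\op(\alpha)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:masses}]
By \eqref{eq:Q}, the function $\phi=\one_{V_j}-\frac1m$ satisfies
$P\phi=\theta\phi+f$. Iterating,
\[
P^t(x,V_j)-Q^t(c(x),j)=P^t\phi(x)-\theta^t\phi(x)
=\sum_{s=0}^{t-1}\theta^{t-1-s}P^sf(x).
\]
The norm $\|P^sf\|_\infty$ is non-increasing in $s$, and
$\sum_{k\ge0}\theta^k\le\alpha^{-1}$. Separating the terms $s=0$, $1\le s<L$ and
$s\ge L$, we see that for all $t\ge\tent$ the absolute value of the sum is at
most
\[
\theta^{\tent-1}\|f\|_\infty+(L\wedge\alpha^{-1})\|Pf\|_\infty
+\alpha^{-1}\|P^Lf\|_\infty=\op(1).\qedhere
\]
\end{proof}

To prove the lemmas, fix a realization of $G_0$ that satisfies the conclusions
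of Lemma~\ref{lemma:degrees} and Proposition~\ref{prop:norm} for the model with
$\alpha=0$; this is the case w.h.p. Write $\p_0$ and $\E_0$ for probability and
expectation over the rewiring. All bounds under $\p_0$ will be uniform in such
$G_0$. For an edge $e$ of $G_0$ with tail $x$, let
\[
\xi_e\coloneqq\one_{\{\text{after round (2), the head of $e$ is in $V_j$}\}}
-Q(c(x),j).
\]
Under $\p_0$ these variables are independent and centered, with $|\xi_e|\le1$
and $\E_0[\xi_e^2]\le\alpha$. Moreover,
\begin{equation}\label{eq:f}
f(x)=\frac1{D_x^+}\sum_{e\text{ with tail }x}\xi_e .
\end{equation}

\subsection{Short times}

\begin{proof}[Proof of Lemma~\ref{lemma:short}]
If the weights $a_e\in[0,b]$ sum to at most $1$, then $\sum_ea_e\xi_e$ has
variance at most $\alpha b$. So \eqref{eq:bennett} gives
\begin{equation}\label{eq:average}
\p_0\Big(\Big|\sum_ea_e\xi_e\Big|\ge u\Big)
\le2\Big(1+\frac u\alpha\Big)^{-u/(2b)} .
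\end{equation}
Fix $\delta>0$. If $\alpha\ge\tent^{-1/2}$, the first claim holds because
$\|f\|_\infty\le1$ and $\theta^{\tent-1}\le\e^{-\alpha(\tent-1)}\to0$.
Otherwise we apply \eqref{eq:average} to \eqref{eq:f}, with $b=(\kappa d)^{-1}$.
In view of \eqref{eq:tent},
\[
\p_0(|f(x)|\ge\delta)\le2\big(1+\delta\sqrt{\tent}\big)^{-\delta\kappa d/2}
=o(1/n),
\]
and a union bound over $x$ gives the first claim.

For the second claim, fix $x$ and reveal the rewiring of its own out-edges. The
out-neighbors $y$ of $x$ in $G$ are different from $x$, so the variables in
\[
Pf(x)=\sum_{y:\,x\to y}\ \sum_{e\text{ with tail }y}\frac{\xi_e}{D_x^+D_y^+}
\]
are independent of what has been revealed. We apply \eqref{eq:average}
conditionally, with $b=(\kappa d)^{-2}$ and $u=\delta(L^{-1}\vee\alpha)$, and
obtain
\[
\p_0\big((L\wedge\alpha^{-1})|Pf(x)|\ge\delta\big)
\le2(1+\delta)^{-\delta\kappa^2d^2/(2L)} .
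\]
This is $o(1/n)$, since $d^2/L\gg\log n$ by \eqref{eq:tent}. Another union bound
concludes the proof.
\end{proof}

\subsection{Long times}
When $\alpha$ is very small, $f$ is much larger than $\alpha$ at the few
vertices with a rewired out-edge. To average it, we use the equilibria of the
graphs $G_i$. They are independent of the rewiring, and yet they are almost
invariant under $P$.

\begin{proof}[Proof of Lemma~\ref{lemma:long}]
For each $i\le m$, choose a stationary distribution $\pi_i$ of the walk on
$G_i$, as a function of $G_0$, and extend it by zero to $V$. Then
$\pi_iP_0=\pi_i$, so Corollary~\ref{coro:l2}, applied to $P_0$, gives
\begin{equation}\label{eq:pi-i}
\|\pi_i\|_2\le2n^{-1/2}.
\end{equation}
Put $\eta\coloneqq\max_{i\le m}\|\pi_iP-\pi_i\|_2$.

\smallskip
\textbf{Step [1]: a deterministic bound.}
Define $\Pi g(x)\coloneqq\pi_{c(x)}g$, the average of $g$ in the local
equilibrium of $x$. By \eqref{eq:pi-i} and the Cauchy--Schwarz inequality in
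each community, $\|\Pi\|\le2$. Since $\Pi$ fixes the functions that are constant
on each community, $\Pi M=M$. On the event of Proposition~\ref{prop:norm} we
thus have
\[
\|(I-\Pi)P\|=\|(I-\Pi)(P-M)\|\le3\rho\le\tfrac12 .
\]
Let $g_0=(I-\Pi)f$ and $g_{k+1}=(I-\Pi)Pg_k$. Then
$\|g_k\|_2\le3(3\rho)^k\|f\|_2$. Also $\pi_ig_k=0$ for all $i$ and $k$, so that
\[
\|Pg_k-g_{k+1}\|_\infty=\max_{i\le m}|\pi_iPg_k|
=\max_{i\le m}|(\pi_iP-\pi_i)g_k|\le\eta\,\|g_k\|_2 .
\]
We insert these bounds in the telescoping identity
\[
P^Lf=P^L\Pi f+\sum_{k=0}^{L-1}P^{L-1-k}(Pg_k-g_{k+1})+g_L .
\]
As $P$ contracts $\|\cdot\|_\infty$ and $\|g_L\|_\infty\le\|g_L\|_2$, it follows
that, w.h.p.,
\begin{equation}\label{eq:key}
\|P^Lf\|_\infty\le\max_{i\le m}|\pi_if|+\big(6\eta+3(3\rho)^L\big)\|f\|_2 .
\end{equation}

\smallskip
\textbf{Step [2]: three second moments.}
In this step we condition on $G_0$ only. By \eqref{eq:f}, the variables $f(x)$,
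$x\in V$, are independent and centered under $\p_0$, with variance at most
$\alpha/(\kappa d)$. Together with \eqref{eq:pi-i}, this gives
\begin{equation}\label{eq:moments-f}
\E_0\big[(\pi_if)^2\big]\le\frac{4\alpha}{\kappa nd},\qquad
\E_0\big[\|f\|_2^2\big]\le\frac{mn\alpha}{\kappa d}.
\end{equation}
Next, let $\Delta(x,y)=|P(x,y)-P_0(x,y)|\le(\kappa d)^{-1}$. This entry vanishes
unless $G_0$ has an edge from $x$ to one of the $m$ vertices with the label of
$y$. Hence the column sums of $\Delta$ are at most $3m/\kappa$. The sum of row
$x$ is twice the fraction of out-edges of $x$ that are rewired, and so it has
mean $2\alpha$. Since $\pi_iP-\pi_i=\pi_i(P-P_0)$, the Cauchy--Schwarz
inequality yields
\begin{equation}\label{eq:moment-eta}
\begin{split}
\E_0\big[\|\pi_iP-\pi_i\|_2^2\big]
&\le\E_0\sum_y\Big(\sum_x\pi_i(x)\Delta(x,y)\Big)^2\\
&\le\frac{3m}{\kappa}\,\E_0\sum_{x,y}\pi_i(x)^2\Delta(x,y)
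\le\frac{24m\alpha}{\kappa n}.
\end{split}
\end{equation}

\smallskip
\textbf{Step [3]: conclusion.}
By \eqref{eq:tent}, $(3\rho)^L=n^{-3/2+o(1)}$. This is smaller than
$\sqrt{\alpha/n}$, because $\alpha\ge1/(nd)=n^{-1-o(1)}$. Combining
\eqref{eq:key}, \eqref{eq:moments-f} and \eqref{eq:moment-eta} with Markov's
inequality,
\[
\|P^Lf\|_\infty
=\Op\bigg(\sqrt{\frac{\alpha}{nd}}+\sqrt{\frac\alpha n}\sqrt{\frac{n\alpha}{d}}\bigg)
=\alpha\cdot\Op\bigg(\frac1{\sqrt{\alpha nd}}+\frac1{\sqrt d}\bigg)
=\op(\alpha).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The mean-field approximation}

\begin{proof}[Proof of Theorem~\ref{thm:mean-field}]
We work on the event of Proposition~\ref{prop:norm}. Let $t\ge(1+\eps)\tent$,
$x\in V$ and $\mu=P^{t-1}(x,\cdot)$. By \eqref{eq:tent} we have $t-1\ge\tent$
and $\rho^{t-1}\le n^{-(1+\eps)/2+o(1)}$, so Corollary~\ref{coro:l2} gives
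$\|\mu\|_2\le3n^{-1/2}$. Write
\[
P^t(x,\cdot)-M^t(x,\cdot)=\mu(P-M)+\big(\mu-M^{t-1}(x,\cdot)\big)M .
\]
For the first term we use $\|\cdot\|_1\le\sqrt{mn}\,\|\cdot\|_2$. For the second
we use that $M(y,\cdot)$ is a probability vector depending only on $c(y)$. Thus
\[
\|P^t(x,\cdot)-M^t(x,\cdot)\|_1
\le3\sqrt m\,\rho+\sum_{j=1}^m\big|P^{t-1}(x,V_j)-Q^{t-1}(c(x),j)\big| ,
\]
and \eqref{eq:mean-field} follows from Proposition~\ref{prop:masses}.

Let $\delta_n=\op(1)$ be the left-hand side of \eqref{eq:mean-field} for
$\eps=1$, and let $\pi'$ be any stationary distribution of $P$. By convexity and
\eqref{eq:M-profile}, for all $t\ge2\tent$,
\[
\tv{\pi'-\nu}\le\max_{x\in V}\tv{P^t(x,\cdot)-\nu}\le\delta_n+\theta^t .
\]
Letting $t\to\infty$ with $n$ fixed, we get $\tv{\pi'-\nu}\le\delta_n$. A finite
chain with several stationary distributions has two with disjoint supports,
which is impossible when $\delta_n<\frac12$.
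\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all cases $\alpha nd\to\infty$, so Theorem~\ref{thm:mean-field} applies.

Let $t=\lfloor\beta\tent\rfloor$ with $\beta<1$. By Lemma~\ref{lemma:degrees},
w.h.p.\ the support $S_x$ of $P^t(x,\cdot)$ has at most
$(3d)^t\le n^{\beta+o(1)}$ points, for every $x$. Hence
\[
\min_{x\in V}\cD_x(t)\ge1-\max_{x\in V}\nu(S_x)-\tv{\pi-\nu}=1-\op(1).
\]
This proves \eqref{eq:sub}, \eqref{eq:crit} and \eqref{eq:sup-local} for
$\beta<1$.

Each of the remaining statements concerns a time $t\ge(1+\eps)\tent$, for some
fixed $\eps>0$. At such times, Theorem~\ref{thm:mean-field} and
\eqref{eq:M-profile} give
\[
\max_{x\in V}\Big|\cD_x(t)-\tfrac{m-1}{m}\,\theta^t\Big|=\op(1).
\]
In the subcritical case $\theta^t\le\e^{-\alpha t}\to0$, which is
\eqref{eq:sub}. In the other two cases $\alpha\to0$, so that
\[
\theta^t=\exp\Big(-(1+o(1))\tfrac{m}{m-1}\,\alpha t\Big).
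\]
The product $\alpha t$ tends to $\beta/C$ in \eqref{eq:crit}, to $0$ in
\eqref{eq:sup-local}, and to $\beta$ in \eqref{eq:sup-global}. These values give
the stated profiles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHH} L.~Avena, H.~G\"ulda\c{s}, R.~van der Hofstad and F.~den
Hollander, \emph{Random walks on dynamic configuration models: a trichotomy},
Stochastic Process. Appl. \textbf{129} (2019), 3360--3375.

\bibitem{AKL} K.~Avrachenkov, A.~Kadavankandy and N.~Litvak, \emph{Mean field
analysis of personalized PageRank with implications for local graph
clustering}, J. Stat. Phys. \textbf{173} (2018), 895--916.

\bibitem{BH} A.~Ben-Hamou, \emph{A threshold for cutoff in two-community random
graphs}, Ann. Appl. Probab. \textbf{30} (2020), 1824--1846.

\bibitem{BP} A.~Bianchi and G.~Passuello, \emph{Mixing cutoff for simple random
walks on the Chung--Lu digraph}, Random Structures Algorithms \textbf{66}
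(2025), no.~1; arXiv:2402.15356.

\bibitem{BPQ} A.~Bianchi, G.~Passuello and M.~Quattropani, \emph{Mixing
trichotomy for random walks on directed stochastic block models},
arXiv:2504.06851 (2025).

\bibitem{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal
spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem{BCS1} C.~Bordenave, P.~Caputo and J.~Salez, \emph{Random walk on sparse
random digraphs}, Probab. Theory Related Fields \textbf{170} (2018), 933--960.

\bibitem{BCS2} C.~Bordenave, P.~Caputo and J.~Salez, \emph{Cutoff at the
``entropic time'' for sparse Markov chains}, Probab. Theory Related Fields
\textbf{173} (2019), 261--292.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press,
2013.

\bibitem{CQ} P.~Caputo and M.~Quattropani, \emph{Mixing time trichotomy in
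regenerating dynamic digraphs}, Stochastic Process. Appl. \textbf{137} (2021),
222--251.

\bibitem{CF} C.~Cooper and A.~Frieze, \emph{Stationary distribution and cover
time of random walks on random digraphs}, J. Combin. Theory Ser. B \textbf{102}
(2012), 329--362.

\bibitem{FO} U.~Feige and E.~Ofek, \emph{Spectral techniques applied to sparse
random graphs}, Random Structures Algorithms \textbf{27} (2005), 251--275.

\bibitem{FKS} J.~Friedman, J.~Kahn and E.~Szemer\'edi, \emph{On the second
eigenvalue of random regular graphs}, Proc. 21st ACM Symposium on Theory of
Computing (1989), 587--598.

\bibitem{HP} R.~S.~Hazra and G.~Passuello, \emph{Spectrum of directed
inhomogeneous random graphs}, arXiv:2607.08696 (2026).

\bibitem{H} J.~Hermon, \emph{Cutoff for Ramanujan graphs via degree inflation},
Electron. Commun. Probab. \textbf{22} (2017); arXiv:1702.08034.

\bibitem{HSS} J.~Hermon, A.~\v{S}arkovi\'c and P.~Sousi, \emph{Cutoff for random
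walk on random graphs with a community structure}, Ann. Appl. Probab.
\textbf{35} (2025), 2080--2127.

\bibitem{LR} J.~Lei and A.~Rinaldo, \emph{Consistency of spectral clustering in
stochastic block models}, Ann. Statist. \textbf{43} (2015), 215--237.

\bibitem{LP} E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs},
Geom. Funct. Anal. \textbf{26} (2016), 1190--1216.

\bibitem{SA} H.~A.~Simon and A.~Ando, \emph{Aggregation of variables in dynamic
systems}, Econometrica \textbf{29} (1961), 111--138.

\end{thebibliography}
\end{document}
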